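\documentclass[11pt]{article}
\usepackage[a4paper, margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lfp}{\operatorname{lfp}}
\newcommand{\gfp}{\operatorname{gfp}}
\newcommand{\val}{\operatorname{val}}

\begin{document}

\title{Evaluating {\L}ukasiewicz $\mu$-terms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mio and Simpson proved that every term of the \emph{{\L}ukasiewicz $\mu$-calculus}
is described by finitely many linear pieces, and that a piece containing a given
point can be computed. We give a short proof that assumes only the Knaster--Tarski
theorem. It rests on the fact that the linear expressions occurring in a fixed
point can be listed without knowing the domains on which they apply. Evaluation
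then becomes a finite search, and the domains are read off from the comparisons
that the search makes. Neither quantifier elimination nor iterative approximation
is needed. The inequality behind this argument also gives a brief correctness
proof for the original iterative algorithm.
\end{abstract}

\section{Introduction}

The subject of this paper is a single theorem about the {\L}ukasiewicz
$\mu$-calculus. Mio and Simpson~\cite{MS13,MS17} introduced this calculus as a
basis for specifying systems with both probabilistic and nondeterministic choice.
Their theorem \cite[Theorem~3.1]{MS17} provides an algorithm which, given a term
$t$ and a point $\vec r$, returns a linear piece of $t$ whose domain contains
$\vec r$, and which returns only finitely many pieces as $\vec r$ varies. Thus
terms denote piecewise linear functions, and rational terms can be evaluated
exactly. Their model-checking procedure rests on this. (Their encoding of PCTL is
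independent of it, and is not discussed here.)

The difficulty is that an inner fixed point can be a discontinuous function of the
outer variables. Two ways of handling this appear in~\cite{MS17}. One translates
terms into linear arithmetic, eliminates quantifiers, and extracts pieces from a
disjunctive normal form. The other moves an approximation from one piece to the
next, maintaining conditions under which each move is valid. In both, the values
of a fixed point are found by manipulating the boundaries between pieces.

Our main contribution, in Section~\ref{section:search}, is a proof that ignores
those boundaries. A nonzero least fixed point is always a point at which one of
the lines making up the function crosses the diagonal with slope less than $1$. So
a finite list of candidate values can be read from the syntax of a term, and a
fixed point is evaluated by trying each candidate. This replaces the algorithm
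of~\cite{MS17} by a simpler one with the same guarantees.

The theorem in~\cite{MS17} is stated for one particular algorithm. So that nothing
of it is lost, Section~\ref{section:iteration} proves it for that algorithm too.
There we keep the invariant and the termination idea of Mio and Simpson, and
shorten the verification. Each of the two sections can be read without the other.
Both start from inequality~(\ref{eq:trap}) below, and neither uses any result
of~\cite{MS17}.

\section{{\L}ukasiewicz $\mu$-calculus}

We recall the definitions from~\cite{MS17}. The \emph{$\mu$-terms} are
\[
t \,::=\, x \mid \underline 0 \mid \underline 1 \mid q\,t \mid t\sqcup t \mid
t\sqcap t \mid t\oplus t \mid t\odot t \mid \mu y.\,t \mid \nu y.\,t \enspace ,
\]
with real scalars $q\in[0,1]$. A term is \emph{rational} when its scalars are. A
term with free variables among $\vec x=(x_1,\dots,x_n)$ denotes a monotone function
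$[0,1]^n\to[0,1]$. Scalars act by multiplication, $\sqcup$ and $\sqcap$ are maximum
and minimum, and
\[
v\oplus w=\min(v+w,\,1)\enspace ,\qquad v\odot w=\max(v+w-1,\,0)\enspace .
\]
For a term $u(\vec x,y)$, the values of $\mu y.\,u$ and $\nu y.\,u$ at $\vec r$ are
the least and greatest fixed points of $u(\vec r,\cdot)$. We take bound variables
to be distinct from one another and from $\vec x$, and we write $\underline q$ for
$q\,\underline 1$.

The Knaster--Tarski theorem~\cite{Tarski} says that a monotone
$g\colon[0,1]\to[0,1]$ has a least fixed point $p=\lfp g$, which is also the least
$y$ with $g(y)\le y$. The dual statement holds for $\gfp g$. Since $y<p$ also
implies $g(y)\le g(p)=p$, we have
\begin{equation}\label{eq:trap}
y \;<\; g(y) \;\le\; p \qquad\text{whenever } 0\le y<p \enspace .
\end{equation}

A \emph{linear expression} has the form $q_1x_1+\dots+q_nx_n+q_0$, with real
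coefficients. A \emph{conditioned linear expression} $C\vdash e$ consists of a
linear expression $e$ and a finite set $C$ of strict or non-strict inequalities
between linear expressions. We write $C(\vec s)$ when all of these hold at
$\vec s$. A finite set of conditioned linear expressions \emph{represents} $t$ if
each $\vec s\in[0,1]^n$ satisfies the condition of some member, and
$e(\vec s)=t(\vec s)$ for every member $C\vdash e$ whose condition it satisfies. A
function with such a representing system is \emph{piecewise linear}. It need not
be continuous.

Given $t(\vec x)$ and $\vec r\in[0,1]^n$, the task is to find $C\vdash e$ such that:
\begin{itemize}
\item[(P1)] $C(\vec r)$ holds;
\item[(P2)] every $\vec s\in\mathbb R^n$ satisfying $C$ lies in $[0,1]^n$ and has
$e(\vec s)=t(\vec s)$.
\end{itemize}
As in~\cite{MS17}, algorithms on real data use exact arithmetic and comparisons
(the Real RAM model). On rational data they are ordinary algorithms.

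\section{A finite search for evaluating $\mu$-terms}
\label{section:search}

\subsection{Motivating the algorithm}

By~(\ref{eq:trap}), to the left of $p$ the graph of $g$ is squeezed between the
diagonal and the horizontal line at height $p$. It must therefore run into the
corner $(p,p)$, whatever jumps it has elsewhere.

\begin{lemma}\label{lemma:lines}
Let $g\colon[0,1]\to[0,1]$ be monotone, with graph contained in the union of
finitely many lines $y\mapsto a+qy$. Then $\lfp g$ is either $0$, or $a/(1-q)$ for
one of these lines with $q<1$. The same holds for $\gfp g$, with $1$ in place
of~$0$.
\end{lemma}

\begin{proof}
Suppose $p=\lfp g>0$. As there are finitely many lines, one of them agrees with $g$
along a sequence $y_k<p$ converging to $p$. By~(\ref{eq:trap}),
\[
y_k \;<\; a+qy_k \;\le\; p \enspace .
\]
Taking limits gives $a=(1-q)p$. The first inequality now reads $(1-q)(p-y_k)>0$,
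so $q<1$. If $p=\gfp g<1$, take $y_k>p$ instead. Then $p\le a+qy_k<y_k$, with the
same conclusion.
\end{proof}

The lemma does not ask where each line agrees with $g$, and its conclusion is again
a finite list of possible values. This is what allows it to be applied to nested
fixed points.

\subsection{The algorithm}

Define a finite set $E(t)$ of linear expressions in the free variables of $t$,
called the \emph{candidates} for $t$. Arithmetic on sets is elementwise, and $a$
stands for a linear expression not containing $y$.
\begin{align*}
E(x)&=\{x\} \qquad E(\underline 0)=\{0\} \qquad E(\underline 1)=\{1\}
   \qquad E(q\,u)=q\,E(u)\\
E(t_1\sqcup t_2)&=E(t_1\sqcap t_2)=E(t_1)\cup E(t_2)\\
E(t_1\oplus t_2)&=\{1\}\cup\bigl(E(t_1)+E(t_2)\bigr)\\
E(t_1\odot t_2)&=\{0\}\cup\bigl(E(t_1)+E(t_2)-1\bigr)\\
E(\mu y.\,u)&=\{0\}\cup\{\,a/(1-q) \mid a+qy\in E(u),\ q<1\,\}\\
E(\nu y.\,u)&=\{1\}\cup\{\,a/(1-q) \mid a+qy\in E(u),\ q<1\,\}
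\end{align*}

\paragraph{Evaluate:}
Compute a number $\val(t,\vec r)$ by recursion on $t$. Variables, constants and
connectives are evaluated by their definitions. If $t$ is $\mu y.\,u$, go through
the numbers $v=c(\vec r)$ for $c\in E(t)$, in a fixed order, and return the least
one such that
\[
0\le v\le 1 \qquad\text{and}\qquad \val\bigl(u,(\vec r,v)\bigr)=v \enspace .
\]
If $t$ is $\nu y.\,u$, return the greatest such $v$.

\paragraph{Record:}
The sets $E(\cdot)$ do not depend on $\vec r$. Once they are known, the evaluation
only adds numbers, multiplies them by constants, and compares them. (Maxima, minima
and equality tests are carried out by comparisons~$\le$.) So each number can be
stored as a linear expression whose value at $\vec r$ it is, beginning with $x_i$
for $r_i$. Start with $C=\{0\le x_i,\ x_i\le 1\mid 1\le i\le n\}$. Whenever the
evaluation asks whether $e_1(\vec r)\le e_2(\vec r)$, add the answer to $C$, as
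$e_1\le e_2$ or $e_2<e_1$. Output $C\vdash e$, where $e$ is the expression stored
for the result.

\subsection{An example}

Take the term $\nu x.\,\mu y.\,u$ of \cite[\S3.4]{MS17}, where
$u=\bigl(\underline{5/8}\oplus\frac38x\bigr)\odot
\bigl(\underline{1/2}\sqcup(\underline{3/8}\oplus\frac12y)\bigr)$. Then
\begin{align*}
E(u)&=\{0,\ \tfrac12,\ 1,\ \tfrac38x+\tfrac18,\ \tfrac38x+\tfrac58,\
        \tfrac38x+\tfrac12y,\ \tfrac38+\tfrac12y\}\\
E(\mu y.\,u)&=\{0,\ \tfrac12,\ 1,\ \tfrac38x+\tfrac18,\ \tfrac38x+\tfrac58,\
        \tfrac34x,\ \tfrac34\}\\
E(\nu x.\,\mu y.\,u)&=\{0,\ \tfrac15,\ \tfrac12,\ \tfrac34,\ 1\}\enspace .
\end{align*}
At these five values of $x$, the search for $\mu y.\,u$ returns
$\frac18,\frac15,\frac38,\frac9{16},\frac34$ respectively. Only $\frac15$ is fixed,
so this is the value of the term.

\subsection{Correctness of the algorithm}

\begin{theorem}\label{theorem:search}
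For every $\mu$-term $t(x_1,\dots,x_n)$ and every $\vec r\in[0,1]^n$, the algorithm
halts, and its output satisfies \textup{(P1)} and \textup{(P2)}. As $\vec r$
varies, only finitely many outputs occur, and they form a representing system
for~$t$.
\end{theorem}

\begin{proof}
First, by induction on $t$, for every $\vec r$ there is $c\in E(t)$ with
$t(\vec r)=c(\vec r)$. For variables, constants and connectives this is immediate.
For $\mu y.\,u$ and $\nu y.\,u$, the induction hypothesis says that the graph of
$u(\vec r,\cdot)$ is covered by the lines $y\mapsto a(\vec r)+qy$ with
$a+qy\in E(u)$. So Lemma~\ref{lemma:lines} applies.

It follows, again by induction, that $\val(t,\vec r)=t(\vec r)$. Indeed, the
numbers that pass the test at a binder are fixed points of $u(\vec r,\cdot)$, and
the required least or greatest fixed point is among them.

The recursion is on proper subterms, and each search is over a fixed finite set.
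So the algorithm halts after at most $N$ comparisons, where $N$ depends only on
$t$. The input influences the expressions formed, and the steps taken, only through
the answers to these comparisons. Hence there are at most $2^N$ outputs.

Property (P1) holds by construction. If $\vec s$ satisfies the output condition
$C$, then $\vec s\in[0,1]^n$, and each successive comparison has the same answer at
$\vec s$ as at $\vec r$. The run at $\vec s$ therefore ends with the same
expression $e$, and $e(\vec s)=\val(t,\vec s)=t(\vec s)$. This is (P2). By (P1) and
(P2), the finitely many outputs represent $t$.
\end{proof}

We also recover \cite[Corollary~2.7]{MS17}, proved there by quantifier elimination.

\begin{corollary}
Every $\mu$-term $t$ denotes a piecewise linear function. If $t$ is rational, its
values at rational points are rational and computable, and a representing system
with rational coefficients can be computed from~$t$.
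\end{corollary}

\begin{proof}
For rational $t$, every expression formed is rational. To compute a system, run the
algorithm without an input point, following both answers to each comparison, and
drop any branch on which a search finds no fixed point. The bound $N$ still
applies. A branch taken by some input gives an output as in the theorem. Any other
branch has an unsatisfiable condition, so including it does no harm.
\end{proof}

\subsection{Comparison}

The proof above never solves an inequality for a bound variable. It has no loop
invariant, no progress argument, and no separate treatment of slope $1$. It also
gives a better bound than the non-elementary one obtained for the iterative
algorithm in~\cite{MS17}. Bounds of the following kind are due to
Kalorkoti~\cite{Kalorkoti}; here they can be read from the definition of $E(t)$.

\begin{proposition}\label{proposition:bounds}
Let $t(x_1,\dots,x_n)$ have $\ell\ge n$ nodes in its syntax tree, with binders
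nested to depth $h$. Then the algorithm uses $2^{O(\ell(h+1))}$ arithmetic
operations and comparisons. If $t$ is closed and rational, the denominator of its
value is at most the product $\Delta(t)$ of the denominators of all scalar
occurrences in~$t$.
\end{proposition}

\begin{proof}
Counting with repetitions, a unary constructor turns $k$ candidates into at most
$2k$, and a binary one turns $k_1$ and $k_2$ into at most $2k_1k_2$. So each subterm
has at most $2^\ell$ candidates. An occurrence of a subterm is evaluated at most
once for each choice of candidates at the binders above it, hence at most
$2^{\ell h}$ times. Apart from its recursive calls, each evaluation costs
$2^{O(\ell)}$ operations.

By induction on a rational term $t$, each candidate has the form $A/m$, where $m$
is an integer with $1\le m\le\Delta(t)$, and $A$ is an integer linear expression
whose variables have nonnegative coefficients. Sums and scalars multiply
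denominators. A binder turns $(A+jy)/m$, with $0\le j<m$, into $A/(m-j)$, so it
does not increase them. The value of a closed term is one of its candidates.
\end{proof}

\section{The iterative algorithm revisited}
\label{section:iteration}

The search lists all candidates in advance, whereas the algorithm of
\cite[\S3.2]{MS17} looks only at the pieces its approximations reach. We now prove
the same theorem for that algorithm.

\subsection{The algorithm}

For a variable or constant, the algorithm returns that expression, conditioned on
$0\le x_i\le 1$ for all $i$. A scalar multiplies the expression returned for the
subterm. For a binary connective, it first computes $C_1\vdash e_1$ and
$C_2\vdash e_2$. Applied to $e_1,e_2$, the connective is a maximum or minimum of
two linear expressions. The algorithm returns one that attains this extremum at
$\vec r$, conditioned on $C_1\cup C_2$ and the inequality saying that it does so.

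For $\mu y.\,u$, it starts with $D=\emptyset$ and $d=0$, and repeats the following
round. We write $C[d]$ and $e[d]$ for substitution of $d$ for $y$. The two exits
of~\cite{MS17} are written here as one, by means of $f$ and $X$.
\begin{enumerate}
\item Run the algorithm on $u$ at $(\vec r,d(\vec r))$, obtaining $C\vdash e$ with
$e=a+qy$. Put
\[
(f,\,X)=\begin{cases}
\bigl(\,a/(1-q),\ \ C[a/(1-q)]\,\bigr) & \text{if } q\ne1 \enspace ,\\
\bigl(\,d,\ \ \{a\le0,\ 0\le a\}\,\bigr) & \text{if } q=1 \enspace .
\end{cases}
\]
\item If $X(\vec r)$ holds, return $D\cup C[d]\cup X\vdash f$.
\item Otherwise, let $N$ be the negation of a member of $X$ that fails at $\vec r$.
Write the upper bounds that $C$ places on $y$ as $y\le b_i$ or $y<b_i$, with $b_i$
free of $y$, and choose $j$ minimising $b_j(\vec r)$. Begin the next round with
\[
D'=D\cup C[d]\cup\{N\}\cup\{b_j\le b_i\}_i \qquad\text{and}\qquad d'=e[b_j]\enspace .
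\]
\end{enumerate}
For $\nu y.\,u$, it starts from $d=1$ and uses the greatest lower bound on $y$
instead.

\subsection{Correctness of the algorithm}

Step 3 moves to the supremum of the values taken on the current piece. Seen in this
way, both soundness and progress follow from a fact that does not involve linearity.

\begin{lemma}\label{lemma:interval}
Let $g\colon[0,1]\to[0,1]$ be monotone, let $p=\lfp g$, and let $I\subseteq[0,1]$
be an interval containing a point $v\le p$. If $I$ contains a fixed point of $g$,
then $p\in I$. Otherwise, $y<\sup g(I)\le p$ for all $y\in I$.
\end{lemma}

\begin{proof}
A fixed point $z\in I$ gives $v\le p\le z$. If there is none, then $p\notin I$, so
all of $I$ lies below $p$, and (\ref{eq:trap}) applies throughout $I$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.1]{MS17}}]
All the conclusions of Theorem~\ref{theorem:search} hold for the iterative algorithm.
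\end{theorem}

\begin{proof}
We use induction on $t$. Only binders need an argument, and by duality we may take
$t=\mu y.\,u$. We show that, at the start of every round, $D(\vec r)$ holds,
$d(\vec r)\ge0$, and $d(\vec s)\le t(\vec s)$ for all $\vec s\in[0,1]^n$ satisfying
$D$. This is true initially. It makes the call in step 1 legitimate, so $C[d]$
holds at $\vec r$. The other inequalities added in steps 2 and 3 are chosen to hold
at $\vec r$. This gives (P1) on exit, and $D'(\vec r)$ otherwise.

Let $\vec s$ satisfy $D\cup C[d]$. By (P2) for $u$, we have $\vec s\in[0,1]^n$, the
set $I=\{y\mid C(\vec s,y)\}$ is a subinterval of $[0,1]$ containing $d(\vec s)$,
and $g=u(\vec s,\cdot)$ equals $a(\vec s)+qy$ on $I$. In particular, upper bounds
$b_i$ exist, and $X(\vec s)$ says exactly that $I$ contains a fixed point of $g$.
Apply Lemma~\ref{lemma:interval} with $v=d(\vec s)$ and $p=t(\vec s)$.
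\begin{itemize}
\item If $X(\vec s)$ holds, then $p\in I$. For $q\ne1$, the only fixed point in $I$
is $f(\vec s)$. For $q=1$, the number $f(\vec s)=d(\vec s)\le p$ is a fixed point.
Either way $f(\vec s)=p$, which proves (P2).
\item If $D'(\vec s)$ holds, then $X(\vec s)$ fails and $b_j(\vec s)=\sup I$. As
$g$ is monotone and linear on $I$, we get $d'(\vec s)=\sup g(I)$. So $d'(\vec s)$
is at most $p$ and exceeds every point of $I$. This preserves the invariant.
\end{itemize}
Taking $\vec s=\vec r$, each approximation lies above the intervals of all earlier
rounds. So none of the $k$ possible outputs for $u$ is met twice, and there are at
most $k$ rounds. A round has finitely many possible outcomes, given by the choices
of $C\vdash e$, $N$ and $j$. Hence there are finitely many outputs, and by (P1) and
(P2) they represent~$t$.
\end{proof}

\section{Related and future work}

The calculus, the specification (P1)--(P2), the iterative algorithm and the theorem
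are due to Mio and Simpson~\cite{MS13,MS17}. Inequality~(\ref{eq:trap}) occurs in
their proof, where it justifies a single approximation step. The invariant of
Section~\ref{section:iteration}, and the observation that no piece is visited twice,
are also theirs. That section is a condensation of their argument, while
Section~\ref{section:search} takes a different route.

The work closest to Section~\ref{section:search} is that of
Kalorkoti~\cite{Kalorkoti}, who evaluates $\mu$-terms in singly exponential time
and shows that their values have polynomial size. His method solves systems of
affine fixed-point equations with inequalities as side conditions. Our candidates
carry no side conditions, and each binder costs one scalar equation per candidate.
This comparison is based on the announced results and method of~\cite{Kalorkoti},
not on its detailed proofs. We claim no priority for the general idea of solving
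the linear pieces first, or for the orders of magnitude in
Proposition~\ref{proposition:bounds}.

Groote and Willemse~\cite{GW} use normal forms and Gauss elimination to solve
alternating equation systems over the extended reals, in which $\mu$-terms can be
encoded. Baldan, K\"onig, Mika-Michalski and Padoan~\cite{BKMP} approach nested
fixed points over the reals through games and SMT formulas. A recent treatment of
the passage from definability in linear arithmetic to piecewise linearity is given
by Finkel and Leroux~\cite{FL}.

Two of our devices are standard. Replacing a bound variable by finitely many test
expressions is the idea behind the elimination procedures of Ferrante and
Rackoff~\cite{FR} and of Loos and Weispfenning~\cite{LW}. Their test points come
from the atomic constraints, which here would include the boundaries of the pieces.
Lemma~\ref{lemma:lines} shows that, for extremal fixed points of monotone functions,
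the value expressions suffice. Recording the outcomes of comparisons as a path
condition is symbolic execution in the sense of King~\cite{King}.

The search is designed to be easy to verify, and on a particular input it may do
much more work than the iteration. It would be useful to know whether candidates
can be generated on demand without bringing the boundaries back into the proof.

\end{document}
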